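\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{slogan}[theorem]{Slogan}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\moduli}{\mathrm{Orb}_{\Lambda}(\mathcal{A}_r)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\C}{\mathbb{C}}
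\newcommand{\Z}{\mathbb{Z}}
\newcommand{\elt}{(\mathcal{C},(\mathcal{L},s))}

\begin{document}

\title{Components of the space of twisted maps by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in every genus, of Crumplin's theorem that the irreducible components of the space of twisted maps to the universal smooth pair correspond to the inducible essential tropical types. The original proof constructs smoothings of inessential types and obstructs smoothings of essential ones. We replace both steps by a comparison of two numbers: the dimension of a stratum, and a lower bound for the dimension of the moduli space along it. The bound comes from Riemann--Roch and Krull's theorem. We also obtain a numerical test for inducibility.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

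\subsection{Introduction}

Let $(X|D)$ be a smooth pair. Curves with prescribed tangency along $D$ can be counted as twisted maps to the root stack $X_{D,r}$. Such a map pulls the root of $D$ back to a line bundle with a section on the domain. The stack $\moduli$ of twisted curves carrying such a pair therefore serves all targets at once.

In genus $0$ this stack underlies the comparison of orbifold and relative invariants in \cite{ACW17}. In positive genus it is reducible. Crumplin \cite{Cru25} found its components and related them to the polynomiality in $r$ proved by Tseng and You \cite{TY20}. His answer is brief, but its proof passes through a series of deformation arguments.

\begin{question}
Can the components of $\moduli$ be found without constructing or obstructing smoothings by hand?
\end{question}

They can, by the following principle.

\begin{slogan}
Counting equations gives a lower bound for the dimension of $\moduli$ at each point. The components are the closures of the strata which attain this bound.
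\end{slogan}

\subsection{Main results}

An object $\elt$ of $\moduli$ has a mod $r$ tropical type $[\tau]$, which is a decorated dual graph (Definition \ref{def:type}). A vertex is \emph{internal} if $s$ vanishes identically on its component, and \emph{external} otherwise. A type is \emph{essential} if every edge joins an internal vertex to an external one and every internal vertex has positive genus. It is \emph{inducible} if some object has that type. Write $Z_{[\tau]}$ for the closure of the locus of such objects. Our purpose is to reprove the main theorem of \cite{Cru25}, which is Theorem 2.24 there.

\begin{maintheorem}[= Theorem \ref{thm:main}]\label{A}
The assignment $[\tau]\mapsto Z_{[\tau]}$ is a bijection from the inducible essential types to the irreducible components of $\moduli$.
\end{maintheorem}

The proof has two inputs. Let $V_+$ be the set of internal vertices and $\cC_+\subset\cC$ the union of their components. Let $E_0$ be the set of edges with both ends external.

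\begin{mainproposition}[see Proposition \ref{prop:strata}]\label{B}
For every inducible type, $Z_{[\tau]}$ is irreducible of dimension
$$3g-3+n-|E_0|+\sum_{v\in V_+}(g_v-1).$$
\end{mainproposition}

\begin{mainproposition}[= Proposition \ref{prop:bound}]\label{C}
Let $x=\elt$, and let $Y$ be any union of connected components of $\cC_+$. Then
$$\dim_x\moduli\ \geq\ 3g-3+n-\chi(\cO_Y).$$
\end{mainproposition}

For $Y=\emptyset$, Proposition \ref{C} is the usual bound by the expected dimension. That bound is too weak, because for $g>1$ there are components of excess dimension. We improve it by counting equations only among deformations which keep $Y$ as a subcurve on which the section vanishes. For a suitable $Y$, every inessential stratum is then too small to be a component. In the other direction, Proposition \ref{B} shows that no essential stratum lies in the closure of another.

Section \ref{sec:components} contains the whole proof. Section \ref{sec:poly}, which is not needed for it, shows that there are finitely many components and recovers their monomial growth in the rooting parameter. We do not revisit the results of \cite{Cru25} on virtual classes.

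\subsection{History of the classification and related methods}

\begin{itemize}
\item The proof in \cite[Section 2.3]{Cru25} smooths internal nodes, external nodes and rational internal components in turn, and patches these smoothings with a gluing lemma. It then shows that non-trivial Jacobian factors obstruct further smoothing. We know of no other proof. The recent genus one work \cite{Wan26} takes the classification as an input.

\item Lemma \ref{lem:external} is essentially \cite[Proposition 2.13(1)]{Cru25}, which builds on \cite[Lemma 4.2.7]{ACW17}. The irreducibility and dimension in Proposition \ref{B} are also Crumplin's. He obtains them from a semi-abelian group action \cite[Sections 2.2, 2.3 and 4.1]{Cru25}, and our parametrisation of the strata is a variant of that description. We prove both statements here.

\item Playing dimensions of strata against a count of equations is an old technique. Farkas and Pandharipande \cite{FP18} use it to show that the boundary components of their space of twisted canonical divisors come from star graphs. Cobos Rabano and Mann \cite{CM25} give dimension criteria for the components of an abelian cone, including the expected-dimension bound, and apply them to genus $0$ maps to toric varieties. The view of a space of sections as a cone over the Picard stack is used in \cite{CL12}.
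\end{itemize}

The new points are Proposition \ref{C}, and the observation that with it dimensions alone decide both directions of Theorem \ref{A}. No result of \cite{Cru25} is used in the proof.

\section{Irreducible components of the universal space}\label{sec:components}

\subsection{Set up}

\subsubsection{The moduli space}

We work over $\C$, and points are $\C$-points. Twisted curves are prestable and balanced. The \emph{index} of a point is the order of its isotropy group. A smooth point $p$ of index $t$ has degree $1/t$, and $\cO(kp)$ has age $k/t$ at $p$ for $0\le k<t$. The ages of a line bundle on the two branches of a node add up to $0$ or $1$.

Fix a rooting parameter $r\geq1$. The \textbf{contact data} $\Lambda$ consist of a genus $g$ and integers $c_1,\dots,c_n\geq0$ whose sum $d$ is less than $r/2$. Let $\mathfrak P$ be the stack of pairs $(\cC,\cL)$, with $\cC$ an $n$-marked twisted curve of genus $g$ and $\cL$ a line bundle on it, such that:
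\begin{itemize}
\item $\cL$ has degree $d/r$, and age $c_i/r$ at the $i$th marking;
\item every isotropy group acts faithfully on $\cL$ and trivially on $\cL^{\otimes r}$;
\item every subcurve $\cC'\subseteq\cC$, connected or not, satisfies
\begin{equation}\label{eq:window}
-\tfrac12<\deg\cL|_{\cC'}<\tfrac12 .
\end{equation}
\end{itemize}
Then $\moduli$ is the stack of triples $\elt$ with $(\cC,\cL)\in\mathfrak P$ and $s\in H^0(\cC,\cL)$. This is the stack of \cite[Section 2.1]{Cru25}. The second condition says that $(\cL,s)$ defines a representable map to the $r$th root $\mathcal A_r$ of $[\mathbb A^1/\mathbb G_m]$.

These stacks are algebraic and locally of finite type. As usual, dimensions are computed on a smooth chart by subtracting its relative dimension, and $\dim_x$ is the largest dimension of a component through $x$.

\subsubsection{Standard facts}

We use the following general results on twisted curves.

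\begin{enumerate}[(F1)]
\item The stack of $n$-marked twisted curves of genus $g$ is smooth of dimension $3g-3+n$. A twisted curve is determined up to isomorphism by its coarse curve and its indices. Its versal deformation space is obtained from that of the coarse curve by taking a $t$th root of the smoothing parameter of each node of index $t$. See \cite[Theorem 1.9, Remark 1.10]{Ols07}.

\item The Picard stack of a family of twisted curves is smooth over the base \cite[Proposition 2.7]{AOV11}, of relative dimension $h^1(\cO)-h^0(\cO)=g-1$. The conditions defining $\mathfrak P$ are open, so $\mathfrak P$ is smooth of pure dimension $4g-4+n$.

\item For a line bundle on a twisted curve, $\chi(\cL)=\chi(\cO)+\deg\cL-\sum_p\mathrm{age}_p\cL$, where $p$ runs over the smooth stacky points \cite[Theorem 7.2.1]{AGV08}. In particular $\chi(\cL)=1-g$ on $\mathfrak P$.

\item Let $\cF$ be a coherent sheaf on a family of twisted curves over an affine finite type scheme $S$, flat over $S$. Then there is a map of vector bundles $K^0\to K^1$ on $S$ whose kernel and cokernel compute $H^0(\cF)$ and $H^1(\cF)$ after any base change. This is \cite[Section 5]{Mum70} applied to the pushforward of $\cF$ to the coarse curve. That pushforward is locally given by invariants of a finite group, so it is exact, preserves flatness and commutes with base change.
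\end{enumerate}

In (F4), the pairs $(b,s)$ with $b\in S$ and $s\in H^0(\cF_b)$ form a closed subscheme $N$ of the total space of $K^0$, cut out locally by $\operatorname{rk}K^1$ equations. Krull's theorem gives
\begin{equation}\label{eq:krull}
\dim_{(b,s)}N\ \geq\ \dim_bS+\chi(\cF_b).
\end{equation}

\subsubsection{Tropical types and their loci}

A \emph{flag} of a graph is a half-edge or a leg.

\begin{definition}\label{def:type}
A \textbf{mod $r$ tropical type} $[\tau]$ is a connected graph $\Gamma$, with vertices $V$, edges $E$ and legs $1,\dots,n$, together with:
\begin{enumerate}
\item genera $g_v\geq0$ with $\sum_v g_v+b_1(\Gamma)=g$;
\item degrees $d_v\in\Z$ with sum $d$, such that $|\sum_{v\in W}d_v|<r/2$ for all $W\subseteq V$;
\item a partition $V=V_0\sqcup V_+$ into \textbf{external} and \textbf{internal} vertices;
\item a slope $m_h\in\{0,\dots,r-1\}$ for each flag $h$, equal to $c_i$ on the $i$th leg, such that modulo $r$ we have $m_h+m_{h'}\equiv0$ for each edge $\{h,h'\}$ and $d_v\equiv\sum_{h\text{ at }v}m_h$ for each vertex $v$.
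\end{enumerate}
Types are taken up to isomorphism. We put $t_h=r/\gcd(r,m_h)$. We write $E=E_0\sqcup E^{\mathrm b}\sqcup E_+$, according to whether an edge has zero, one or two internal ends.
\end{definition}

Given $\elt$, take $\Gamma$ to be the dual graph. Let $\cC_v$ be the normalisation of the component $v$, of genus $g_v$, and let $p_h\in\cC_v$ be the point belonging to a flag $h$ at $v$. Set $d_v=r\deg\cL|_{\cC_v}$ and $m_h=r\cdot\mathrm{age}_{p_h}\cL$, and call $v$ internal when $s|_{\cC_v}\equiv0$. By faithfulness $p_h$ has index $t_h$. The divisor
$$D_v=\sum_{h\text{ at }v}\frac{t_hm_h}{r}\,p_h$$
has the same ages as $\cL|_{\cC_v}$. So $\cL|_{\cC_v}(-D_v)$ descends to the coarse curve $C_v$. Its degree is then an integer, which is the congruence at $v$. This defines the type of the object.

Let $Z^\circ_{[\tau]}\subset\moduli$ be the locus of objects of type $[\tau]$, and $Z_{[\tau]}$ its closure. Call $[\tau]$ \textbf{inducible} if this locus is non-empty. A finite type open substack meets only finitely many of these loci, since the number of nodes is bounded on it. We write $\cC_0$ and $\cC_+$ for the unions of the external and the internal components of $\cC$.

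\begin{remark}
In \cite{Cru25} the slopes are recorded as the pairs $(t_h,\,t_hm_h/r)$, and the partition of $V$ as a choice of cones of $\mathbb R_{\geq0}$. The cones attached there to edges add no information for the type of an object: by Lemma \ref{lem:external}, $s$ vanishes at a node exactly when its edge is not in $E_0$.
\end{remark}

\subsection{Structure of the strata}

On external components the type determines the line bundle and the section.

\begin{lemma}\label{lem:external}
Let $\elt$ have type $[\tau]$. For each external vertex $v$, the divisor of $s|_{\cC_v}$ is $D_v$. Moreover:
\begin{enumerate}[(a)]
\item $d_v=\sum_{h\text{ at }v}m_h$ for every $v\in V_0$;
\item $m_h=0$ on both halves of every edge in $E_0$;
\item $m_h>0$ on the external half of every edge in $E^{\mathrm b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $s|_{\cC_v}$ vanishes to order $k\geq0$ at a point of index $t$. Then $k/t\leq\deg\cL|_{\cC_v}<1$. Since $k/t$ is congruent modulo $\Z$ to the age at that point, it equals the age. So the divisor is $D_v$, and taking degrees gives (a).

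For an edge $\{h,h'\}$ in $E_0$, part (a) gives $m_h+m_{h'}\leq\sum_{v\in V_0}d_v<r$. The left side is a multiple of $r$, so (b) follows. Finally, $s$ vanishes at every node lying on $\cC_+$, which gives (c).
\end{proof}

\begin{proposition}\label{prop:strata}
A type $[\tau]$ is inducible if and only if it satisfies (a), (b) and (c). In that case $Z^\circ_{[\tau]}$ is constructible and irreducible, and
\begin{equation}\label{eq:dim}
\dim Z_{[\tau]}=3g-3+n-|E_0|+\sum_{v\in V_+}(g_v-1).
\end{equation}
\end{proposition}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:external}. Assuming them, we build a stack $\mathfrak Z_{[\tau]}$ by making three successive choices.

\textbf{The curve.} Choose a twisted curve with indices $t_h$ and an identification of its genus-labelled dual graph with $\Gamma$. By (F1), the reduced stack of these choices is a gerbe, with group $\prod_{e\in E}\mu_{t_e}$, over a product of stacks of smooth pointed curves, one for each vertex. It is smooth, irreducible and of finite type, of dimension $3g-3+n-|E|$.

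\textbf{The bundles.} For $v$ external put $(\cL_v,s_v)=(\cO(D_v),1)$, which has degree $d_v/r$ by (a). For $v$ internal choose a line bundle $M_v$ on $C_v$ of degree $(d_v-\sum_{h\text{ at }v}m_h)/r$, and put $(\cL_v,s_v)=(\cO(D_v)\otimes M_v,0)$. The stack of line bundles of a given degree on $C_v$ is smooth and irreducible of dimension $g_v-1$.

\textbf{The gluings.} At the node of an edge $\{h,h'\}$, the isotropy group acts by the same character on the two bundles, because $m_h+m_{h'}\equiv0$. So the ways to glue them form a $\mathbb G_m$-torsor. For an edge in $E_0$, both sections are non-zero at the node by (b), and we take the unique gluing which matches them. For any other edge, both sections vanish at the node by (c), and we choose any gluing.

The last two steps are smooth surjections of finite type with irreducible fibres, of relative dimensions $\sum_{V_+}(g_v-1)$ and $|E|-|E_0|$. So $\mathfrak Z_{[\tau]}$ is non-empty, irreducible and of finite type, and its dimension is the right side of \eqref{eq:dim}. The glued pair defines a morphism $\mathfrak Z_{[\tau]}\to\moduli$ with values in $Z^\circ_{[\tau]}$.

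Conversely, take an object together with an identification of its type with $[\tau]$. For $v$ external, Lemma \ref{lem:external} gives a unique isomorphism $(\cL,s)|_{\cC_v}\cong(\cO(D_v),1)$. For $v$ internal, $\cL|_{\cC_v}(-D_v)$ descends uniquely to a bundle $M_v$. So the fibre of $\mathfrak Z_{[\tau]}$ over the object is the finite, non-empty set of such identifications. Hence the image of $\mathfrak Z_{[\tau]}$ is $Z^\circ_{[\tau]}$. This image is irreducible, it is constructible by Chevalley's theorem, and it has the same dimension as $\mathfrak Z_{[\tau]}$.
\end{proof}

\subsection{Classification of the components}

\subsubsection{Essential types}

\begin{definition}
A type is \textbf{essential} if $E_0=E_+=\emptyset$ and $g_v>0$ for every $v\in V_+$.
\end{definition}

\begin{theorem}\label{thm:main}
The assignment $[\tau]\mapsto Z_{[\tau]}$ is a bijection from the inducible essential types to the irreducible components of $\moduli$.
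\end{theorem}

\subsubsection{The lower bound}

In the next proof, keeping $Y$ as a subcurve costs one equation for each node attaching it. Each such node also lowers $\chi(\cL|_Y)$ by one, and the two effects cancel.

\begin{proposition}\label{prop:bound}
Let $x=\elt\in\moduli$, and let $Y$ be a possibly empty union of connected components of $\cC_+$. Then
$$\dim_x\moduli\ \geq\ 3g-3+n-\chi(\cO_Y).$$
\end{proposition}

\begin{proof}
Let $q_1,\dots,q_k$ be the nodes where $Y$ meets the rest of $\cC$. The other branch at each $q_j$ is external; let $w_j$ be the age of $\cL$ on it. By (c) we have $w_j>0$, so the age on $Y$ is $1-w_j$. By (a) we have $\sum_jw_j\leq\deg\cL|_{\cC_0}$. Apply (F3) to $Y$, on which the $q_j$ are smooth points, and drop the non-negative ages at the markings:
$$\chi(\cL|_Y)\ \leq\ \chi(\cO_Y)+\deg\cL|_Y-\sum_{j=1}^k(1-w_j)\ \leq\ \chi(\cO_Y)-k+\deg\cL|_{Y\cup\cC_0}.$$
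The last degree is less than $1$ by \eqref{eq:window}, and Euler characteristics are integers. Therefore
\begin{equation}\label{eq:chi}
\chi(\cL|_Y)\ \leq\ \chi(\cO_Y)-k .
\end{equation}

Choose a smooth chart $S\to\mathfrak P$ of relative dimension $\ell$, with a point $0$ over $(\cC,\cL)$, on which each $q_j$ has a smoothing parameter. Let $S'\subset S$ be the zero locus of these $k$ functions. By (F2),
$$\dim_0S'\ \geq\ 4g-4+n+\ell-k .$$
The nodes $q_j$ persist over $S'$. Normalising along them gives a family in whose central fibre $Y$ is open and closed. The connected components of the fibres form a finite \'etale cover of $S'$, by Stein factorisation. So after replacing $S'$ by an affine \'etale neighbourhood of $0$, the curve $Y$ extends to a closed subcurve $\cY\subset\cC_{S'}$, flat over $S'$.

Put $\cF=\ker(\cL_{S'}\to\cL_{S'}|_{\cY})$. This sheaf is flat over $S'$, and its fibre $\cF_b$ is the subsheaf of $\cL_b$ of sections vanishing on $\cY_b$. In particular $s\in H^0(\cF_0)$. By (F3) and \eqref{eq:chi},
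$$\chi(\cF_0)=\chi(\cL)-\chi(\cL|_Y)\ \geq\ 1-g-\chi(\cO_Y)+k .$$
Let $N$ be the scheme of sections of $\cF$ on the fibres over $S'$. Adding the last two displayed inequalities, \eqref{eq:krull} gives
$$\dim_{(0,s)}N\ \geq\ 3g-3+n-\chi(\cO_Y)+\ell .$$
The inclusion $\cF\subset\cL_{S'}$ defines a quasi-finite map from $N$ to $\moduli\times_{\mathfrak P}S$, sending $(0,s)$ to a point over $x$. The target is a smooth chart of $\moduli$ of relative dimension $\ell$, so the bound follows.
\end{proof}

\subsubsection{Comparing the two dimensions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: every component comes from an essential type.}
Let $Z$ be a component. Choose a finite type open substack $U$ which meets $Z$ and no other component. Finitely many strata cover $U$, so some $Z^\circ_{[\tau]}\cap U$ is dense in $U$. Since $Z_{[\tau]}$ is irreducible, $Z=Z_{[\tau]}$. At a point $x\in Z^\circ_{[\tau]}\cap U$ we then have $\dim_x\moduli=\dim Z_{[\tau]}$.

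For this $x$, let $Y$ be the union of the connected components of $\cC_+$ of positive arithmetic genus, and let $\rho$ be the number of those of arithmetic genus $0$. Then
$$\sum_{v\in V_+}(1-g_v)-|E_+|=\chi(\cO_{\cC_+})=\chi(\cO_Y)+\rho ,$$
and \eqref{eq:dim} becomes
$$\dim Z_{[\tau]}=\big(3g-3+n-\chi(\cO_Y)\big)-|E_0|-|E_+|-\rho .$$
Proposition \ref{prop:bound} forces $|E_0|=|E_+|=\rho=0$. This says that $[\tau]$ is essential.

\textbf{Step 2: every inducible essential type gives a component.}
Let $[\tau]$ be inducible and essential. By Step 1, the irreducible $Z_{[\tau]}$ lies in a component $Z_{[\sigma]}$ with $[\sigma]$ essential. As $Z^\circ_{[\sigma]}$ is constructible, there is a family over a smooth pointed curve with general fibre of type $[\sigma]$ and special fibre of type $[\tau]$.

After a finite base change, the graph of $[\sigma]$ is obtained from that of $[\tau]$ by contracting the edges which are smoothed. Thus the vertices $u$ of $[\sigma]$ correspond to disjoint connected subgraphs $\Gamma_u$ of $[\tau]$, of total genus $g_u$. If $u$ is internal, the section vanishes on the closure of its component, so every vertex of $\Gamma_u$ is internal. But $[\tau]$ has no edge with two internal ends. Hence $\Gamma_u$ is a single vertex, of genus $g_u$.

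So the internal vertices of $[\sigma]$ inject into those of $[\tau]$, preserving genus. For both types $E_0=\emptyset$, and every term $g_v-1$ in \eqref{eq:dim} is non-negative. Therefore $\dim Z_{[\sigma]}\leq\dim Z_{[\tau]}$. Since $Z_{[\tau]}\subseteq Z_{[\sigma]}$ and $Z_{[\sigma]}$ is irreducible, they are equal.

\textbf{Step 3: distinct types give distinct components.}
If $Z_{[\tau]}=Z_{[\sigma]}$, then $Z^\circ_{[\tau]}$ and $Z^\circ_{[\sigma]}$ are dense constructible subsets of the same irreducible stack. They therefore meet, and $[\tau]=[\sigma]$.
\end{proof}

\begin{remark}
Of the inequalities \eqref{eq:window}, the proof used only that every subcurve has degree less than $1$. So the theorem also holds for the larger stack defined by that condition, with the bound in Definition \ref{def:type}(2) relaxed in the same way.
\end{remark}

\begin{example}
Take $g=2$, $n=0$ and $r\geq3$. Consider a chain of three vertices: an internal vertex of genus $2$ followed by two external vertices of genus $0$, with degrees $-1,1,0$. Its stratum has dimension $3$ by \eqref{eq:dim}. This is the expected dimension, so the bound with $Y=\emptyset$ does not rule it out as a component. Taking $Y$ to be the genus $2$ curve gives local dimension at least $4$, which does.
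\end{example}

\section{Finiteness and polynomiality}\label{sec:poly}

\subsection{Listing the components}

For an edge $e$ of an essential type, write $m_e$ for the slope of its external half.

\begin{corollary}\label{cor:list}
An essential type is inducible if and only if every $m_e$ is positive and
\begin{equation}\label{eq:balance}
d_v=\sum_{i\text{ at }v}c_i+\sum_{e\text{ at }v}m_e\quad(v\in V_0),\qquad
d_v=\sum_{i\text{ at }v}c_i-\sum_{e\text{ at }v}m_e\quad(v\in V_+).
\end{equation}
The stack $\moduli$ has finitely many irreducible components.
\end{corollary}

\begin{proof}
Positivity and the first equation are conditions (c) and (a), and (b) is vacuous. They imply
$$|E|\leq\sum_em_e\leq\sum_{v\in V_0}d_v<r/2,$$
which leaves finitely many types. They also imply the second equation. Indeed, it holds modulo $r$, its left side lies in $(-r/2,r/2)$, and its right side is a difference of two numbers in $[0,r/2)$.
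\end{proof}

\subsection{Changing the rooting parameter}

Let $[\tau]$ be inducible and essential, and let $\lambda\geq1$. By \eqref{eq:balance}, the same graph and the same integers $g_v,d_v,c_i,m_e$ define an inducible essential type $[\tau_\lambda]$ modulo $\lambda r$. The comparison map of \cite[Section 3.2]{Cru25} replaces $(\cL,s)$ by its $\lambda$th power, and divides each isotropy group by the subgroup acting trivially on that power. It sends $Z^\circ_{[\tau_\lambda]}$ to $Z^\circ_{[\tau]}$. Its degree is the number of points in a fibre, each weighted by the inverse of the order of its automorphism group.

\begin{proposition}
The map $Z^\circ_{[\tau_\lambda]}\to Z^\circ_{[\tau]}$ has degree
$$\lambda^{k_{[\tau]}}\prod_{e\in E}\frac{\gcd(\lambda r,m_e)}{\gcd(r,m_e)},\qquad\text{where } k_{[\tau]}=\sum_{v\in V_+}(2g_v-1).$$
\end{proposition}

\begin{proof}
The two types have the same automorphism group, so we may compute the degree of the induced map $\mathfrak Z_{[\tau_\lambda]}\to\mathfrak Z_{[\tau]}$. This map respects the three choices in the proof of Proposition \ref{prop:strata}. Write $t_e$ and $t'_e$ for the indices of the nodes for $r$ and $\lambda r$.

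On curves, it is a map of gerbes over the same base, given on isotropy by the surjections $\mu_{t_e'}\to\mu_{t_e}$. This has degree $\prod_e t_e/t'_e$. On each $M_v$, it is the $\lambda$th power followed by a translation. A fibre has $\lambda^{2g_v}$ points, each with automorphism group $\mu_\lambda$, so the degree is $\lambda^{2g_v-1}$. On each gluing it is the $\lambda$th power, of degree $\lambda$. Multiply these, using $\lambda t_e/t'_e=\gcd(\lambda r,m_e)/\gcd(r,m_e)$.
\end{proof}

When every $m_e$ divides $r$, the degree is the monomial $\lambda^{k_{[\tau]}}$. Internal genera are positive and sum to at most $g$. So $k_{[\tau]}=0$ only for the type with a single external vertex, which gives the main component. For $g>0$ we have $k_{[\tau]}\leq2g-1$, with equality exactly when there is an internal vertex of genus $g$. This recovers the growth of the components found in \cite[Section 3]{Cru25}.

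\end{document}
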